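# A Critical Entropic Index as an Invariant Measure of Time Series Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis entropies of the local singular spectra of a delay reconstruction are followed as the embedding dimension grows. Their rescaled mean begins to grow exponentially at a unique order $q^*$, which we prove to be independent of the observable, the delay and the sampling. For every smooth interval map with non-flat critical points, $q^*=\frac12+\frac{h}{2\chi}$, where $h$ is the topological entropy and $\chi$ is determined by the Lyapunov exponents of the critical values. In any dimension, $q^*$ is infinite for structurally stable systems and finite in the presence of a quadratic tangency.

## Introduction

A number used to classify signals, or to detect a change of regime, should belong to the dynamics rather than to the way it was recorded. Rajković [1] proposed the entropic index $q$ for this role. He covers the reconstructed trajectory manifold [2] by nearly linear regions, adds the Tsallis entropies [3] of their singular spectra, subtracts a global entropy, and selects the first $q$ that maximizes the result. The proposal is illustrated on an EEG record. The maximizer is not shown to exist, to be independent of the reconstruction, or to express a property of the underlying system.

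Other indices have related limitations. The extremal indices of Ribeiro et al. [4] are computed from ordinal patterns and vary with the embedding dimension. The sensitivity index of Tsallis, Plastino and Zheng [5] is informative at the onset of chaos, but equals 1 when the Lyapunov exponent is positive.

We keep the local spectra of [1] and replace the maximizer by a threshold. This gives the following results.

* The threshold $q^*$ is uniquely defined, is determined by a single dense orbit, and is a smooth conjugacy invariant (Theorem 1).
* The whole growth curve, and with it $q^*$, is found exactly for all smooth interval maps with non-flat critical points (Theorem 2). No hyperbolicity or recurrence condition is needed. For almost every chaotic logistic map, $2q^*-1$ is the ratio of topological to Kolmogorov–Sinai entropy.
* The index separates signals that have identical ordinal patterns, entropies and Lyapunov exponents (Section 3.2).
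* In any dimension, it distinguishes structural stability from quadratic tangency (Theorem 3).

Several ideas come from earlier work. Local singular value analysis goes back to Broomhead, Jones and King [6], and the relation of the small singular values to curvature is known for a fixed manifold [7,8]. We need that relation uniformly in the embedding dimension. The geometry of delay reconstructions is studied in [9,10], and the use of the manifold of orbit segments to study entropy is due to Gromov [11]. The closest physical analogues are the phase transitions that nonhyperbolicity causes in generalized dimensions [12], and the competition between stretching and folding in the curvature statistics of material lines [13]. We have not found the invariant defined here, or its evaluation, in this literature.

Section 1 relates local entropies to curvature. Section 2 defines the index and proves its invariance. Section 3 evaluates it, and Section 4 states the limits of the results.

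## 1. Entropy of local linear regions of the trajectory manifold

Let $X$ be a closed connected manifold of dimension $d$, or a compact interval ($d=1$). Let $T:X\to X$ be the dynamics and $\varphi$ a scalar or multichannel observable, both of class $C^\infty$. Put
$$F_m(x)=(\varphi(x),\varphi(Tx),\dots,\varphi(T^{m-1}x)).$$
We make the usual reconstruction assumption that some $F_k$ is an embedding. For $m\ge k$, the trajectory manifold is $\mathcal A_m=F_m(X)$. Its curvature at a point is
$$\kappa=\max_{|v|=1}|\mathrm{II}(v,v)|,$$
where $\mathrm{II}$ is the second fundamental form.

Positive constants $c,C$ may depend on $T,\varphi,q$, but not on $m$, the data or the radius $\epsilon$ below. We write $f\asymp g$ for $cg\le f\le Cg$, and $\langle\cdot\rangle$ for the average with respect to volume.

Fix a small constant $\theta=\theta(d)$. The data are any finite set of delay vectors that is $\theta\epsilon$-dense in $\mathcal A_m$. A long enough segment of one dense orbit provides such a set. If there is no dense orbit, an ensemble of records can be used.

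Choose a maximal $2\epsilon$-separated set of data points $y_1,\dots,y_M$. The local regions are the disjoint open balls of radius $\epsilon$ about these points. In the $j$-th ball choose a maximal $\theta\epsilon$-separated set of data points, and let $B$ be the matrix whose $N$ rows are their differences from $y_j$. If $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $B$, set
$$p_i=\frac{\sigma_i^2}{\sum_l\sigma_l^2},\qquad S_q(p)=\frac{\sum_ip_i^q-1}{N^{1-q}-1},\qquad w_q^{(j)}=\sum_{i>d}p_i^q .$$
Here $S_q$ is the local entropy of [1], and $w_q$ is the part of its Tsallis sum carried by the modes beyond the first $d$.

**Lemma 1.** *There is $L$ such that, for large $m$, all $\epsilon\le e^{-Lm}$ and each $q>0$,*
$$1+\frac1M\sum_{j=1}^M\epsilon^{-2q}w_q^{(j)}\asymp\big\langle(1+\kappa)^{2q}\big\rangle_{\mathcal A_m}. \tag{1}$$

*Proof.* Since $F_m$ contains $F_k$ among its coordinates, its inverse is Lipschitz uniformly in $m$. Its derivatives of each fixed order grow at most exponentially in $m$. The inverse function theorem therefore gives $L_1$ with the following property. In the ball of radius $e^{-L_1m}$ about any of its points, $\mathcal A_m$ is the graph of a map $g$ over the tangent space, with
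$$g(0)=0,\quad Dg(0)=0,\quad D^2g(0)=\mathrm{II},\quad \|D^2g\|,\|D^3g\|\le e^{L_1m}.$$
Take $L$ large. In every ball of radius $3\epsilon$ about a point of $\mathcal A_m$, the slope of $g$ is then as small as we wish, $\kappa$ varies by at most 1, and
$$|g(t)-\tfrac12\mathrm{II}(t,t)|\le\epsilon^2. \tag{2}$$
In particular $N\le C$, and the balls of radii $\epsilon$ and $3\epsilon$ meet $\mathcal A_m$ in volume $\asymp\epsilon^d$.

Split $B=(B_\parallel,B_\perp)$ into tangential and normal coordinates, so that its rows are $(t_a,g(t_a))$. The points $t_a/\epsilon$ lie in the unit ball and are $2\theta$-dense in the ball of radius $1/2$. Near an endpoint of an interval they are $2\theta$-dense in at least half of that ball. All norms on the polynomials $P$ of degree at most two are equivalent. For small $\theta$, it follows that
$$\Big(\sum_aP(t_a/\epsilon)^2\Big)^{1/2}\asymp\|P\|. \tag{3}$$
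Taking $P$ linear shows that all $d$ singular values of $B_\parallel$ are $\asymp\epsilon$. Also $\sigma_1\asymp\epsilon$, and (2) gives
$$\sigma_{d+1}\le\|B_\perp\|\le C(1+\kappa)\epsilon^2 .$$

For the opposite bound, choose a unit tangent vector $v$ and a unit normal $\xi$ with $\mathrm{II}(v,v)\cdot\xi=\kappa$. By (2) and (3), the distance $D$ of the column $B_\perp\xi$ from the column space of $B_\parallel$ is at least $(c\kappa-C)\epsilon^2$. The singular values of $(B_\parallel,B_\perp\xi)$ do not exceed those of $B$. Their product is $D$ times the product of the singular values of $B_\parallel$. Hence $\sigma_{d+1}\ge cD$.

Thus $1+\sigma_{d+1}/\epsilon^2\asymp1+\kappa(y_j)$. Since $N\le C$, we have $w_q\asymp(\sigma_{d+1}/\epsilon)^{2q}$, and so
$$1+\epsilon^{-2q}w_q^{(j)}\asymp(1+\kappa(y_j))^{2q}.$$
The $\epsilon$-balls about the centres are disjoint and the $3\epsilon$-balls cover $\mathcal A_m$. Averaging over $j$ gives (1). ∎

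For $q<1$, the weight $w_q$ is itself an entropy difference, up to a bounded factor. Let $\hat p$ be the normalized vector of the first $d$ probabilities. Since $\sum_{i>d}p_i\le p_{d+1}^{1-q}w_q=o(w_q)$,
$$S_q(p)-S_q(\hat p)=\frac{(1+o(1))\,w_q}{N^{1-q}-1}.$$
For $d=1$ we have $S_q(\hat p)=0$, so $w_q$ is comparable to the full local entropy.

## 2. Complexity of the signal

For each $m$ take a radius $\epsilon\le e^{-Lm}$. The choice $\epsilon=e^{-m^2}$ works without knowledge of $L$. Define
$$C_q(m)=\frac1M\sum_j\epsilon^{-2q}w_q^{(j)},\qquad \Phi(q)=\limsup_{m\to\infty}\frac1m\log\big(1+C_q(m)\big),$$
with $\Phi(0)=0$, and set
$$q^*=\sup\{q\ge0:\Phi(q)=0\}\in[0,\infty].$$
The global entropy of [1], a single number in $[0,1]$, is omitted. The factor $\epsilon^{-2q}$ removes the dependence on the size of the regions.

Embed $X$ in a Euclidean space in any way, and let
$$\Gamma_m=\{(x,Tx,\dots,T^{m-1}x):x\in X\}$$
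carry the geometry induced by the Euclidean product.

**Theorem 1.** *For every admissible observable, radii and data,*
$$\Phi(q)=\limsup_{m\to\infty}\frac1m\log\big\langle(1+\kappa)^{2q}\big\rangle_{\Gamma_m}. \tag{4}$$
*Moreover:*

(i) *$\Phi$ is invariant under $C^\infty$ conjugacy. Using a delay $\tau$ multiplies it by $\tau$ and leaves $q^*$ unchanged.*

(ii) *$\Phi$ is finite and convex. It vanishes for $q\le q^*$ and increases strictly for $q>q^*$.*

(iii) *$q^*<\infty$ if and only if $\limsup_m\frac1m\log\max_{\Gamma_m}(1+\kappa)>0$.*

*Proof.* Call two sequences of submanifolds *equivalent* if they are related by mutually inverse diffeomorphisms that extend to ambient maps with first and second derivatives bounded independently of $m$. If $\Theta$ is such a map, then $|D\Theta v|\asymp|v|$ on tangent vectors, so volume elements are comparable. Differentiating the image of a geodesic twice gives
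$$\mathrm{II}'(D\Theta v,D\Theta v)=\big[D^2\Theta(v,v)+D\Theta\,\mathrm{II}(v,v)\big]^\perp .$$
Hence $1+\kappa'\asymp1+\kappa$, and equivalent sequences have comparable averages of $(1+\kappa)^{2q}$. We use three such equivalences.

First, embed $X$ by $F_k$. Then $\Gamma_{m-k+1}$ is obtained from $\mathcal A_m$ by repeating each coordinate between 1 and $k$ times. The inverse is a coordinate projection.

Second, two embeddings of $X$ are related in each direction by a smooth compactly supported ambient map $\Psi$. Apply $\Psi$ to each block of $\Gamma_m$. The first derivative of the resulting map is uniformly bounded. So is the second, because
$$\sum_i|D^2\Psi(v_i,v_i)|^2\le C\sum_i|v_i|^4\le C|v|^4 .$$
Together with Lemma 1, these two equivalences prove (4) and conjugacy invariance.

Third, $\Gamma_m$ and $\Gamma_{m+1}$ are equivalent, by appending or deleting the last block. The upper limit in (4) can therefore be taken along multiples of $\tau$. Now $\Gamma_{m\tau}$ is the $m$-th orbit manifold of $T^\tau$ for the embedding $x\mapsto(x,\dots,T^{\tau-1}x)$. This completes (i).

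By Hölder's inequality, the logarithm in (4) is convex in $q$. It is also nondecreasing, and lies between $0$ and $Cqm$. These properties imply (ii).

For (iii), subexponential curvature clearly gives $\Phi\equiv0$. Conversely, suppose $\max\kappa\ge e^{\gamma m}$ for some $\gamma>0$ and infinitely many $m$. The proof of Lemma 1 applies to $\Gamma_m$ and shows that $1+\kappa\ge e^{\gamma m}$ on a set of volume at least $ce^{-dLm}$. The total volume is at most $e^{Cm}$. Thus $\Phi(q)\ge2q\gamma-dL-C$, which is positive for large $q$. ∎

## 3. Exact values and examples

### 3.1 Interval maps

Let $X=[0,1]$, and suppose that the critical points of $T$ are non-flat. That is, at each critical point $c$ the first nonvanishing derivative has a finite order $\ell_c\ge2$. The critical set $Z$ is then finite. Every nonconstant real analytic map qualifies. Let $h$ be the topological entropy, and put
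$$\lambda_c=\limsup_{n\to\infty}\frac1n\log|(T^n)'(Tc)|,\qquad \chi=\max\Big\{0,\ \max_{c\in Z}\frac{\lambda_c}{\ell_c-1}\Big\}.$$

**Theorem 2.** *For all $q\ge0$,*
$$\Phi(q)=\max\{0,\ (2q-1)\chi-h\}.$$
*Consequently $q^*=\infty$ if $\chi=0$, and otherwise*
$$q^*=\frac12+\frac{h}{2\chi}. \tag{5}$$

When $\chi>0$, the slope and the threshold of $\Phi$ thus recover both $\chi$ and $h$ from the local spectra.

The main difficulty is that critical orbits may return arbitrarily close to $Z$. We handle this by a binding argument in the spirit of Benedicks and Carleson [14], arranged so that no recurrence assumption is needed.

Choose $K\ge1$ and $\delta_0>0$ such that, for $|y-c|\le\delta_0$,
$$K^{-1}|y-c|^{\ell_c-1}\le|T'(y)|\le K|y-c|^{\ell_c-1},\qquad |T''(y)|\le K|y-c|^{\ell_c-2},$$
and such that $|T''/T'|\le K/\operatorname{dist}(\cdot,Z)$ off $Z$. Set $a=\min\{\delta_0,1/(12K^2)\}$ and
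$$U_j(y)=\max_{0\le i\le j}|(T^i)'(Ty)|,\qquad G_j=\max_{c\in Z}U_j(c)^{1/(\ell_c-1)},\qquad \delta_j=\frac{a}{(j+1)G_j}.$$
If $Z$ is empty, take the distance to $Z$ and $G_j$ to be 1. In all cases $G_j\ge1$ and $\limsup\frac1j\log G_j=\chi$.

**Lemma 2.** *Suppose $Z$ is nonempty, and fix $j$. For every $c\in Z$ and $|y-c|\le\delta_j$,*
$$U_j(y)\le3G_j^{\ell_c-1}.$$
*For at least one $c\in Z$, also $U_j(y)\ge\frac13G_j^{\ell_c-1}$ throughout this neighbourhood.*

*Proof.* Write $G=G_j$ and $\delta=\delta_j$. We prove $|(T^i)'(Ty)|\le3G^{\ell_c-1}$ by induction on $i\le j$, simultaneously for all $c$ and $y$. The case $i=0$ is clear.

Assume the bound for all indices below $i$. For $1\le s\le i$, the mean value theorem gives
$$|T^sy-T^sc|\le\delta\cdot K\delta^{\ell_c-1}\cdot3G^{\ell_c-1}\le\frac{3Ka\,\delta}{j+1}\le\frac\delta4. \tag{6}$$

*Case A: $\operatorname{dist}(T^sc,Z)\ge\delta/2$ for all $1\le s\le i$.* The segment from $T^sc$ to $T^sy$ stays at distance at least $\delta/4$ from $Z$. By (6), $\log|T'|$ changes along it by at most $12K^2a/(j+1)\le1/(j+1)$. Summing over $s$ gives
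$$e^{-1}\le\frac{|(T^i)'(Ty)|}{|(T^i)'(Tc)|}\le e. \tag{7}$$
The denominator is at most $G^{\ell_c-1}$, so the required bound follows.

*Case B: some $T^sc$, with $1\le s\le i$, is within $\delta/2$ of a point $c'\in Z$.* Then $z=T^sy$ is within $\delta$ of $c'$. We apply the induction hypothesis at both $c$ and $c'$:
$$\begin{aligned}|(T^i)'(Ty)|&=|(T^{s-1})'(Ty)|\;|T'(z)|\;|(T^{i-s})'(Tz)|\\&\le3G^{\ell_c-1}\cdot K\delta^{\ell_{c'}-1}\cdot3G^{\ell_{c'}-1}\le\tfrac34G^{\ell_c-1}.\end{aligned}\tag{8}$$
This completes the induction.

Now choose $c$ and $i\le j$ with $|(T^i)'(Tc)|=G^{\ell_c-1}$. If $i=0$, the lower bound is immediate. Otherwise (8), applied with $y=c$, excludes Case B, and (7) gives the lower bound. ∎

*Proof of Theorem 2.* Let $N_k$ be the number of monotone branches of $T^k$. The Misiurewicz–Szlenk theorem [15] states that $\frac1k\log N_k\to h$. The length of $\Gamma_m$ is at most $\sum_{k<m}N_k$. On the other hand, an arc containing $n$ points at mutual distances at least $\eta$ has length at least $(n-1)\eta$. The definition of entropy by separated orbit segments, which holds equally with a lower limit in $m$, therefore gives
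$$\lim_{m\to\infty}\frac1m\log\operatorname{length}(\Gamma_m)=h. \tag{9}$$
Fix $p=2q>1$. We estimate $\int\kappa^p\,ds$ from both sides.

*Upper bound.* Parametrize $\Gamma_m$ by $\gamma(x)=(x_0,\dots,x_{m-1})$, where $x_i=T^ix$, and put $v_i=(T^i)'(x)$. For $0\le k\le m-2$, let $u^k$ be the vector with entries $0$ for $i\le k$ and $(T^{i-k-1})'(x_{k+1})$ for $i>k$. The chain rule gives
$$\gamma''=\sum_kT''(x_k)v_k^2\,u^k,\qquad \gamma'=(v_0,\dots,v_k,0,\dots,0)+v_kT'(x_k)\,u^k .$$
The last two summands are orthogonal. For fixed $k$ write
$$A=|(v_0,\dots,v_k)|,\qquad \rho=|v_k|/A\le1,\qquad U=|u^k|,\qquad t=|T'(x_k)|.$$
Then $|\gamma'\wedge u^k|=AU$ and $ds=A(1+\rho^2t^2U^2)^{1/2}dx$. Since $\kappa=|\gamma'\wedge\gamma''|/|\gamma'|^3$,
$$\kappa\le\sum_k\kappa_k,\qquad \kappa_k=\frac{|T''(x_k)|\,\rho^2U}{(1+\rho^2t^2U^2)^{3/2}} .$$
Using $\rho^{2p-1}\le\rho^p$ and $3p-1\ge p$, we obtain
$$\kappa_k^p\,ds=\frac{|T''(x_k)|^p\rho^{2p-1}U^p}{(1+\rho^2t^2U^2)^{(3p-1)/2}}\,|v_k|\,dx\le\Big(|T''(x_k)|\min\{U,1/t\}\Big)^p|v_k|\,dx .$$
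Put $j=m-2-k$, so that $U\le\sqrt m\,U_j(x_k)$. Changing variables to $y=T^kx$ on each monotone branch gives
$$\int\kappa_k^p\,ds\le N_k\int_0^1\Big(|T''(y)|\min\big\{\sqrt m\,U_j(y),\,|T'(y)|^{-1}\big\}\Big)^pdy .$$

Within distance $\delta_j$ of $Z$, Lemma 2 and $\delta_jG_j\le1$ bound the bracket by $3K\sqrt m\,G_j$. This set has length at most $C/G_j$. Outside it, the bracket is at most $K/\operatorname{dist}(y,Z)$, which contributes at most $C\delta_j^{1-p}$. The integral over $y$ is therefore at most $Cm^pG_j^{p-1}$. Summing over $k$,
$$\int\kappa^p\,ds\le Cm^{2p-1}\sum_{k=0}^{m-2}N_k\,G_{m-2-k}^{\,p-1}. \tag{10}$$
The exponential growth rate of the right side is at most $\max\{h,(p-1)\chi\}$.

*Lower bound.* We may assume $Z$ is nonempty. Take $j=m-2$ and the critical point $c$ supplied by the second part of Lemma 2. Let $J\subset X$ be an interval of length $\delta_j$ with $c$ as an endpoint.

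We have $\gamma'=e_0+T'(x)u^0$, where $e_0$ is the first coordinate vector. The upper bound in Lemma 2 gives $|\gamma'|\le2$ on $J$, so $\gamma(J)$ has length at most $2\delta_j$. At $c$, the tangent is $e_0$. At the other endpoint, it makes an angle $\omega$ with $e_0$ satisfying
$$\tan\omega=|T'|\,|u^0|\ge\frac{(\delta_jG_j)^{\ell_c-1}}{3K}\ge\frac{m^{1-\ell_c}}{C}.$$
The total curvature of this arc is at least $\omega$. By Hölder's inequality,
$$\int\kappa^p\,ds\ge\omega^p(2\delta_j)^{1-p}\ge C^{-1}m^{-p\ell_c}\,G_{m-2}^{\,p-1}. \tag{11}$$

Equations (4) and (9)–(11), together with $\Phi\ge0$, prove the formula for $q>1/2$. Letting $q\downarrow1/2$ and using monotonicity gives $\Phi=0$ on $[0,1/2]$. ∎

### 3.2 The logistic family and a separating example

Consider $T(x)=rx(1-x)$ with $0<r\le4$. If there is a hyperbolic attracting cycle, it attracts the critical point. Hence $\chi=0$ and $q^*=\infty$.

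For almost every other parameter, there is an absolutely continuous invariant probability measure $\mu$ [16]. Avila and Moreira [17, Corollary 1.1] proved that, almost surely in the parameter, $\lambda_c$ equals the Lyapunov exponent of $\mu$. This exponent is positive, and by Rokhlin's formula it equals the Kolmogorov–Sinai entropy $h_\mu$. Theorem 2 and the variational principle give
$$q^*=\frac12\Big(1+\frac{h}{h_\mu}\Big)\ge1. \tag{12}$$
Thus, for almost every parameter, $q^*$ is finite exactly when the map is chaotic in this sense.

A single record suffices in the chaotic case. The support of $\mu$ is a cycle of $\tau$ intervals. A typical orbit, read every $\tau$ steps with a suitable phase, is dense in the interval containing the critical point. Applying Theorem 2 to $T^\tau$ on that interval gives (12), with $h$ now the entropy of the attractor.

The parameter $r=4$ is exceptional. There $h=\log2$ and $\chi=\log4$, so $q^*=3/4$.

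We next show that the index contains information that no ordinal statistic has. For $n\ge1$, let $H_n$ be an increasing homeomorphism of $[0,1]$ that is smooth with positive derivative on $(0,1)$. Require $H_n(t)=t^{2n}$ near $0$ and $H_n(t)=1-(1-t)^{2n}$ near $1$. With the tent map $V(t)=1-|1-2t|$, put
$$T_n=H_n\circ V\circ H_n^{-1}.$$
Near the endpoints, $T_n(x)$ equals $4^nx$ and $4^n(1-x)$ respectively. Near its turning point it equals $1-(1-2H_n^{-1}(x))^{2n}$. So $T_n$ is $C^\infty$, with one critical point, of order $2n$. The critical orbit lands on the fixed point $0$, which gives $\lambda_c=2n\log2$. Since $h=\log2$, formula (5) yields
$$q^*(T_n)=1-\frac1{4n}.$$

The signals $H_n(V^it)$, $i\ge0$, have exactly the same ordinal patterns for all $n$. Every ordinal quantifier, including the indices of [4], therefore agrees on them. For almost every $t$ they are dense and are distributed according to the image of Lebesgue measure under $H_n$. The topological and Kolmogorov–Sinai entropies equal $\log2$. So does the Lyapunov exponent, because $\log H_n'$ is integrable. Yet all the values $q^*(T_n)$ are different. They are also below 1, where $w_q$ is comparable to the local Tsallis entropy itself.

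### 3.3 Systems of higher dimension

Now let $X$ be closed. A map has *Lipschitz shadowing* if, for all small $\eta$, every finite sequence with $\operatorname{dist}(Tz_i,z_{i+1})\le\eta$ lies termwise within $C\eta$ of a true orbit. Expanding maps have this property, and for diffeomorphisms it is equivalent to structural stability [18].

Let $P,Q$ be hyperbolic periodic points of a diffeomorphism, possibly equal. A point $z$ is a *quadratic tangency* if there are curves $\alpha\subset W^u(P)$ and $\beta\subset W^s(Q)$ with
$$\alpha(0)=\beta(0)=z,\qquad \alpha'(0)=\beta'(0)=v\ne0,$$
$$w:=\alpha''(0)-\beta''(0)\notin T_zW^u(P)+T_zW^s(Q).$$

**Theorem 3.**

(a) *If $T$ has Lipschitz shadowing, then $q^*=\infty$.*

(b) *If $T$ is a diffeomorphism with a quadratic tangency, then $q^*<\infty$.*

(c) *In case (b), suppose that $d=2$ and that $T$ is smoothly linearizable at $P$ and $Q$. Let $-\lambda^s$ be the negative Lyapunov exponent of $P$, let $\lambda^u$ be the positive exponent of $Q$, and let $h$ be the topological entropy. Then*
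$$q^*\le\frac12+\frac h2\Big(\frac1{\lambda^s}+\frac1{\lambda^u}\Big).$$

By Sternberg's theorem [19], the linearization in (c) exists whenever the eigenvalues are nonresonant.

*Proof.* (a) Let $\mathbf v=(v_i)$ be a unit tangent vector to $\Gamma_m$ at $\mathbf x=(x_i)$. Then $v_{i+1}=DT\,v_i$ and $|v_i|\le1$. The points $\exp_{x_i}(tv_i)=x_i+tv_i+O(t^2)$ form a pseudo-orbit with error at most $Ct^2$. Shadowing gives
$$\operatorname{dist}(\mathbf x+t\mathbf v,\Gamma_m)\le C\sqrt m\,t^2 .$$
As $t\to0$, this distance is $\frac12|\mathrm{II}(\mathbf v,\mathbf v)|t^2+o(t^2)$. Hence $\kappa\le C\sqrt m$, and Theorem 1(iii) applies.

(b) Take $m=2n+1$ and consider the curve $(T^i\alpha(t))_{|i|\le n}$ in $\Gamma_m$. Its velocity $\mathbf v=(DT^iv)_i$ at $t=0$ has bounded norm, because $DT^iv$ decays exponentially in both time directions.

The $i$-th component of its acceleration is bounded for $i\le0$, since $\alpha\subset W^u(P)$. For $i\ge0$, that component equals $(T^i\beta)''(0)+DT^iw$, and the first term is bounded, since $\beta\subset W^s(Q)$. The vector $\mathrm{II}(\mathbf v,\mathbf v)$ is this acceleration minus a tangent vector $(DT^iu)_i$. Its first and last components give
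$$|DT^{-n}u|+|DT^n(w-u)|\le C(1+\kappa).$$

Choose a covector $\xi$ that annihilates $T_zW^u(P)+T_zW^s(Q)$ and has $\xi(w)=1$. Along the backward orbit of $z$, the map $DT$ contracts the quotient $TX/TW^u$ exponentially. Along the forward orbit, $DT^{-1}$ does the same to $TX/TW^s$. So for some $\gamma>0$,
$$1=\xi(u)+\xi(w-u)\le Ce^{-\gamma n}\big(|DT^{-n}u|+|DT^n(w-u)|\big)\le Ce^{-\gamma n}(1+\kappa).$$
Theorem 1(iii) gives $q^*<\infty$.

(c) Passing to an iterate changes neither side of the inequality. We may therefore assume that $P,Q$ are fixed and have positive eigenvalues. Use linearizing coordinates $(u,s)$ at $P$ and $(\bar u,\bar s)$ at $Q$, listing the unstable coordinate first. Moving along its orbit, assume that $z=(u_0,0)$ lies in the first chart and $T^bz$ lies in the second. The map $T^b$ expresses $\bar u,\bar s$ as functions of $(u,s)$. At $z$ we have
$$\bar u=\partial_u\bar u=0,\qquad\partial_u^2\bar u\ne0 .$$

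For large $G$, choose integers $n_1,n_2$ with $e^{\lambda^sn_1}\asymp e^{\lambda^un_2}\asymp G$. Consider orbit segments from time $-n_1$ to time $b+n_2$. Their length is
$$m=\Big(\frac1{\lambda^s}+\frac1{\lambda^u}\Big)\log G+O(1).$$
For a small fixed $\rho$, points with $|u-u_0|,|s|\le\rho/G$ stay in the first chart for $n_1$ backward steps. Their images under $T^b$ stay in the second chart for $n_2$ forward steps.

Apply the charts blockwise and delete the boundedly many intermediate blocks. The dynamics in the remaining blocks is linear and diagonal. Summing the resulting geometric series shows that this patch of $\Gamma_m$ is equivalent, in the sense of Theorem 1, to
$$\{(u,\ Gs,\ G\bar u,\ \bar s)\}\subset\mathbb R^4 .$$
As a graph over $(u,Gs)$, this surface has bounded slope, because $\partial_u\bar u=O(1/G)$ on the patch. Its area is $\asymp1/G$. Its curvature is at least $cG$, because $|\partial_u^2(G\bar u)|\asymp G$. Therefore
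$$\int_{\Gamma_m}(1+\kappa)^{2q}\ge cG^{2q-1}. \tag{13}$$

It remains to bound the total area. By the Cauchy–Binet formula, the area of $\Gamma_m$ is at most the sum, over $i<j$, of the areas of the graphs of $T^{j-i}$. Yomdin's theorem [20] states that the volume of the iterates of a compact smooth submanifold under a $C^\infty$ map grows at an exponential rate no larger than the topological entropy. Applying it to $\mathrm{id}\times T$ and the diagonal gives $\operatorname{area}(\Gamma_m)\le e^{(h+o(1))m}$. With (13), this yields
$$\Phi(q)\ge\frac{2q-1}{1/\lambda^s+1/\lambda^u}-h,$$
which proves (c). ∎

Formally letting $\lambda^s\to\infty$ in (c) gives the expression (5) for a quadratic critical point.

## 4. Conclusion

The local Tsallis spectra of a reconstructed signal determine a unique entropic index that depends only on the smooth dynamics. For interval maps, it records the exact balance between the rate $h$ at which the trajectory manifold lengthens and the rate $\chi$ at which its sharpest fold tightens. In higher dimensions it is infinite under structural stability and finite at quadratic tangencies.

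The index replaces the maximizer of [1] and need not agree with it numerically. The results are asymptotic. They require noise-free data that fill the state manifold, in an amount at least exponential in $m$. We make no claim about short noisy records such as the EEG, or about a single orbit on a fractal attractor. Whether equality holds in Theorem 3(c) at a first tangency is left open.
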